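\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\Delta}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\Nt}{\widetilde{N}}
\newcommand{\sm}{\setminus}
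\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\lk}{link}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The first cotangent cohomology of matroids via circuit elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brehm and Constantinescu which
computes the first cotangent cohomology module of the Stanley--Reisner ring of
a matroid, and which characterizes matroids by the resulting formula. The proof
starts from the definition of $T^1$ and uses only circuit elimination and the
pairwise relations between monomials. It needs no topology and treats all
multidegrees at once. We also obtain a rule which lists the independent sets
of a nondiscrete matroid from the degrees in which $T^1$ is nonzero.
\end{abstract}
\maketitle

\section{Introduction}

First order deformations of a commutative algebra are classified by its first
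cotangent cohomology module $T^1$ \cite{LS67,And74}. For a Stanley--Reisner
ring this module is multigraded, and Altmann and Christophersen \cite{AC04}
identified its components with relative cohomology groups of spaces built from
the links of the complex. Brehm and Constantinescu \cite{BC23} evaluated these
groups for matroids. Their main theorem \cite[Theorem~4.7]{BC23} says that the
dimensions are given by a count of circuits, and that this count gives the
right answer only for matroids. They went on to show that the dimensions
determine the matroid, provided it is not discrete \cite[Theorem~5.5]{BC23}.

In this paper we prove both theorems directly from the definition of $T^1$. For
a Stanley--Reisner ideal $I\subseteq S$, a homogeneous homomorphism $I\to S/I$
amounts to one scalar for each minimal nonface. The relation between two
generators either imposes no condition or makes their scalars equal. In degree
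$-e_v$, the pairs which impose a condition are exactly the pairs which violate
circuit elimination at $v$. This gives the characterization of matroids. For a
matroid and an arbitrary degree, elimination shows that the equations are
either all void or force every scalar to vanish. This gives the formula.

We know of two earlier proofs of the formula. Both start from the reduction to
links and the cohomological description in
\cite[Proposition~11 and Theorem~9]{AC04}. The original one then studies the
minimal elements, the maximal elements and the connected components of an
inclusion graph on faces. Wang \cite[Theorem~3.1]{Wan26} recently obtained the
formula in dual form, together with one for $T^2$, by applying a closure
operator to a pair of posets and splitting the relative cochain complex. Our
proof uses no result of these papers, but it shares some ideas with earlier
work. Encoding homomorphisms by scalars goes back to
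\cite[Corollary~6]{AC04}, where the scalars are attached to faces; see also
\cite[Corollary~1.4]{ABHL16}. Homomorphisms are specified on minimal generators
in \cite[Lemma~1.7]{ABHL16} and, for quadratic ideals, in \cite{Nem16}. The
elimination step in Lemma~\ref{lem:unsplit} occurs in \cite[Lemma~4.3]{BC23},
and the idea of recovering bases from links of rank one is also from
\cite{BC23}. The simplification comes from keeping the circuits of the original
complex as the only unknowns in every degree. Then no graph has to be analyzed
and $T^1$ does not have to be localized.

Section~\ref{sec:prelim} fixes the notation and states the textbook facts that
we need. In Section~\ref{sec:equations} we write down the equations for an
arbitrary simplicial complex (Proposition~\ref{prop:equations}). In
Section~\ref{sec:matroids} we solve them for matroids and deduce the main
theorem (Theorem~\ref{thm:main}). Section~\ref{sec:recover} contains the
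reconstruction, in a slightly stronger form: one only needs to know which
components of $T^1$ vanish (Theorem~\ref{thm:recover}).

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Combinatorics}
A \textbf{simplicial complex} on $[n]=\{1,\dots,n\}$ is a family $\D$ of
subsets of $[n]$, the \textbf{faces}, which is closed under taking subsets. We
always assume\footnote{For $\D=\emptyset$ the ring is zero and
formula~\eqref{eq:main} holds trivially, although $\D$ is not a matroid. This
case is also left out in the proof in \cite{BC23}.} that $\emptyset\in\D$. We
write $\CC_\D$ for the set of minimal nonfaces, and for $\bfb\subseteq[n]$ we
put
\[
  \CC_\D(\bfb)=\{C\in\CC_\D : \bfb\subseteq C\}.
\]
The \textbf{link} of a face $A$ is the complex
$\lk_\D A=\{F\subseteq[n]\sm A : A\cup F\in\D\}$ on $[n]\sm A$.

A complex $\M$ is a \textbf{matroid} if it has the augmentation property: for
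faces $F,G$ with $\#F<\#G$ there is $w\in G\sm F$ with $F\cup\{w\}\in\M$. Its
faces, maximal faces and minimal nonfaces are then called
\textbf{independent sets}, \textbf{bases} and \textbf{circuits}. By
\cite[Lemma~1.1.3 and Theorem~1.1.4]{Oxl11}, a complex is a matroid if and only
if it satisfies \textbf{circuit elimination}:
\begin{enumerate}[label=(\textbf{C3}),leftmargin=4em]
\item \emph{For distinct minimal nonfaces $C,D$ and $i\in C\cap D$, the set
$(C\cup D)\sm\{i\}$ contains a minimal nonface.}
\end{enumerate}
Every matroid also satisfies the strong form \cite[Proposition~1.4.12]{Oxl11}:
\begin{enumerate}[label=(\textbf{C3$'$}),leftmargin=4em]
\item \emph{For circuits $C,D$ and elements $i\in C\cap D$ and $v\in C\sm D$,
the set $(C\cup D)\sm\{i\}$ contains a circuit which contains $v$.}
\end{enumerate}
A \textbf{loop} is an element which lies in no basis. A \textbf{coloop} is one
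which lies in every basis or, equivalently, in no circuit. A matroid with no
other elements is \textbf{discrete}.

\subsection{Algebra}
Let $\K$ be any field and give $S=\K[x_1,\dots,x_n]$ the $\Z^n$-grading with
$\deg x_i=e_i$. For $F\subseteq[n]$ put $x^F=\prod_{i\in F}x_i$. The
\textbf{Stanley--Reisner ideal} $I=I_\D$ is generated by the $x^C$ with
$C\in\CC_\D$. The monomials whose support is a face form a $\K$-basis of $S/I$,
and all other monomials lie in $I$. As for any set of monomials
\cite[Lemma~15.1]{Eis95}, the relations between the generators are generated by
the pairwise ones:\footnote{Indeed, a homogeneous relation has the form
$\sum_C c_C\,(m/x^C)\cdot x^C=0$ for a monomial $m$ and scalars $c_C$ with sum
zero. It is therefore a linear combination of relations with two terms.}
\begin{equation}\label{eq:relation}
  x^{D\sm C}\cdot x^C=x^{C\sm D}\cdot x^D\qquad (C,D\in\CC_\D).
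\end{equation}
The \textbf{first cotangent cohomology module} of $\D$ is the $\Z^n$-graded
module
\[
  T^1(\D)=\operatorname{coker}\big(\Der_\K(S,S)\longrightarrow
  \Hom_S(I,S/I)\big),
\]
where a derivation is restricted to $I$ and reduced modulo $I$. Because the
generators of $I$ are squarefree, a homomorphism is zero if some entry of its
degree is less than $-1$. So we may restrict to the following degrees.

\begin{convention}
Degrees are written as $\bfa-\bfb$, where $\bfa\in\N^n$ and $\bfb\in\{0,1\}^n$
have disjoint supports. We put $A=\supp\bfa$ and, as in \cite{BC23}, we do not
distinguish between $\bfb$ and its support.
\end{convention}

\section{Linear equations for $T^1$ of simplicial complexes}
\label{sec:equations}

In this section $\D$ is an arbitrary simplicial complex. We describe each
component of $T^1(\D)$ by a system of equations with one unknown for each
minimal nonface.

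\begin{definition}
For disjoint sets $A,\bfb\subseteq[n]$ let
\[
  \CC_\D(A,\bfb)=\{C\in\CC_\D : \bfb\subseteq C \text{ and }
  A\cup(C\sm\bfb)\in\D\}.
\]
Let $V_\D(A,\bfb)$ be the space of all functions $\lambda:\CC_\D\to\K$ which
vanish outside $\CC_\D(A,\bfb)$ and satisfy
\begin{equation}\label{eq:system}
  \lambda_C=\lambda_D\qquad\text{whenever}\qquad
  A\cup\big((C\cup D)\sm\bfb\big)\in\D.
\end{equation}
\end{definition}

Note that $\CC_\D(A,\bfb)$ is empty if $A\notin\D$ or $\bfb=\emptyset$, and
that $\CC_\D(\emptyset,\bfb)=\CC_\D(\bfb)$ if $\bfb\neq\emptyset$.

\begin{proposition}\label{prop:equations}
For every simplicial complex $\D$ we have
$\Hom_S(I,S/I)_{\bfa-\bfb}\cong V_\D(A,\bfb)$ and
\[
  \dim T^1_{\bfa-\bfb}(\D)=
  \begin{cases}
    \max\{\dim V_\D(A,\bfb)-1,\,0\} & \text{if }\#\bfb=1,\\
    \dim V_\D(A,\bfb) & \text{otherwise.}
  \end{cases}
\]
\end{proposition}

\begin{proof}
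The component of $S/I$ in degree $\deg x^C+\bfa-\bfb$ has basis
$x^\bfa x^{C\sm\bfb}$ if $C\in\CC_\D(A,\bfb)$, and is zero otherwise. So an
assignment of degree $\bfa-\bfb$ on the generators of $I$ has the form
\begin{equation}\label{eq:assignment}
  x^C\longmapsto\lambda_C\,x^\bfa x^{C\sm\bfb}
\end{equation}
for a unique $\lambda$ vanishing outside $\CC_\D(A,\bfb)$. Since
$\lambda_C\neq0$ implies $\bfb\subseteq C$, the two sides
of~\eqref{eq:relation} are sent to $\lambda_C\,m$ and $\lambda_D\,m$, where
$m=x^\bfa x^{(C\cup D)\sm\bfb}$. The monomial $m$ is nonzero in $S/I$ exactly
when its support $A\cup((C\cup D)\sm\bfb)$ is a face. Thus
\eqref{eq:assignment} defines a homomorphism if and only if
\eqref{eq:system} holds.

It remains to divide by the derivations. If $\CC_\D(A,\bfb)=\emptyset$, then
both sides of the formula are zero. So assume that this set is nonempty; in
particular $\bfb\neq\emptyset$. The derivations $x^\bfu\,\partial/\partial x_v$,
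of degree $\bfu-e_v$, form a $\K$-basis of $\Der_\K(S,S)$. If $\#\bfb>1$, none
of them has degree $\bfa-\bfb$. If $\bfb=\{v\}$, the only one of this degree is
$x^\bfa\,\partial/\partial x_v$. Its image is nonzero, because it corresponds
to the function $\lambda$ which equals $1$ on $\CC_\D(A,\bfb)$.
\end{proof}

\begin{definition}
A set $C$ \textbf{splits} $\bfb$ if $\emptyset\neq C\cap\bfb\neq\bfb$.
\end{definition}

The formula of \cite{BC23} is phrased in terms of the following set from
\cite{AC04}:
\[
  \Nt_\bfb(\D)=\{F\in\D : F\cap\bfb=\emptyset\text{ and }
  F\cup\bfb'\notin\D\text{ for some }\bfb'\subsetneq\bfb\}.
\]
We need it only to match that statement. The translation is part of
\cite[Proposition~3.2]{BC23}, and we include the proof.

\begin{lemma}\label{lem:translate}
We have $\Nt_\bfb(\D)\neq\emptyset$ if and only if some minimal nonface splits
$\bfb$.
\end{lemma}

\begin{proof}
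If $C\in\CC_\D$ splits $\bfb$, take $F=C\sm\bfb$ and $\bfb'=C\cap\bfb$.
Conversely, if $F$ and $\bfb'$ are as in the definition of $\Nt_\bfb(\D)$, then
every minimal nonface inside $F\cup\bfb'$ splits $\bfb$.
\end{proof}

\section{Solving the equations for matroids}\label{sec:matroids}

For a matroid $\M$ the solutions of~\eqref{eq:system} depend on whether some
circuit splits $\bfb$. Each of the two cases takes one application of circuit
elimination. For $\#\bfb=1$, the first lemma is the uniqueness of fundamental
circuits.

\begin{lemma}\label{lem:unsplit}
Suppose that $\bfb\neq\emptyset$ and that no circuit of $\M$ splits $\bfb$. If
$F$ is independent, then $F\cup\bfb$ contains at most one circuit, and such a
circuit contains $\bfb$.
\end{lemma}

\begin{proof}
A circuit inside $F\cup\bfb$ meets $\bfb$, so it contains $\bfb$. If there were
two, eliminating an element of $\bfb$ by (C3) would give a circuit inside
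$F\cup\bfb$ which does not contain $\bfb$.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that some circuit of $\M$ splits $\bfb$. If $F$ is independent and
disjoint from $\bfb$, then there is a circuit $D$ which splits $\bfb$ and for
which $F\cup(D\sm\bfb)$ is independent.
\end{lemma}

\begin{proof}
Among the circuits which split $\bfb$, choose $D$ with the fewest elements
outside $F\cup\bfb$. Assume that $F\cup(D\sm\bfb)$ contains a circuit $D'$.
Pick $i\in D'\sm F$ and $v\in D\cap\bfb$. Then $i\in D\sm(F\cup\bfb)$, and
$v\notin D'$ because $D'\cap\bfb=\emptyset$. By (C3$'$) there is a circuit
$D''$ with
\[
  v\in D''\subseteq(D\cup D')\sm\{i\}\subseteq(D\cup F)\sm\{i\}.
\]
It splits $\bfb$, since $v\in D''\cap\bfb\subseteq D\cap\bfb$, and it has fewer
elements outside $F\cup\bfb$ than $D$. This contradicts the choice of $D$.
\end{proof}

The next lemma rewrites the number of unknowns in terms of the link.

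\begin{lemma}\label{lem:count}
Suppose that $\bfb\neq\emptyset$ and that no circuit of $\M$ splits $\bfb$. If
$A$ is independent and disjoint from $\bfb$, then $C\mapsto C\sm A$ is a
bijection from $\CC_\M(A,\bfb)$ to $\CC_{\lk_\M A}(\bfb)$.
\end{lemma}

\begin{proof}
Let $C\in\CC_\M(A,\bfb)$. By Lemma~\ref{lem:unsplit} with $F=A\cup(C\sm\bfb)$,
the only circuit inside $A\cup C$ is $C$. Hence $C\sm A$ is a minimal nonface
of the link, and it determines $C$. So the map is well defined and injective.

Let $Z\in\CC_{\lk_\M A}(\bfb)$. Then $F=A\cup(Z\sm\bfb)$ is independent, while
$F\cup\bfb=A\cup Z$ contains a circuit $C$. By Lemma~\ref{lem:unsplit} we have
$\bfb\subseteq C$, so $C\in\CC_\M(A,\bfb)$. The set $C\sm A$ is a nonface of
the link contained in $Z$, so it equals $Z$.
\end{proof}

We are now ready for the theorem of Brehm and Constantinescu.

\begin{theorem}[{\cite[Theorem~4.7]{BC23}}]\label{thm:main}
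A nonempty simplicial complex $\D$ on $[n]$ is a matroid if and only if, in
every degree $\bfa-\bfb$,
\begin{equation}\label{eq:main}
  \dim T^1_{\bfa-\bfb}(\D)=
  \begin{cases}
    0 & \text{if } A\notin\D,\ \bfb=\emptyset \text{ or }
        \Nt_\bfb(\D)\neq\emptyset,\\[.5ex]
    \max\{\#\CC_{\lk_\D A}(\bfb)-1,\,0\}
      & \text{otherwise, if }\#\bfb=1,\\[.5ex]
    \#\CC_{\lk_\D A}(\bfb) & \text{otherwise, if }\#\bfb>1.
  \end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Let $\D$ be a matroid. By Proposition~\ref{prop:equations} it is enough to
compute the dimension of $V=V_\D(A,\bfb)$. If $A\notin\D$ or $\bfb=\emptyset$,
then $\CC_\D(A,\bfb)=\emptyset$ and $V=0$. So let $A\in\D$ and
$\bfb\neq\emptyset$. By Lemma~\ref{lem:translate}, the following two cases are
$\Nt_\bfb(\D)\neq\emptyset$ and $\Nt_\bfb(\D)=\emptyset$.

\smallskip\noindent
\emph{Some circuit splits $\bfb$.} Let $\lambda\in V$ and
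$C\in\CC_\D(A,\bfb)$. Lemma~\ref{lem:split} with $F=A\cup(C\sm\bfb)$ gives a
circuit $D$ with $\bfb\nsubseteq D$ and $A\cup((C\cup D)\sm\bfb)\in\D$. Then
$\lambda_C=\lambda_D=0$ by~\eqref{eq:system}. Thus $V=0$.

\smallskip\noindent
\emph{No circuit splits $\bfb$.} If $C,D$ are circuits and
$F=A\cup((C\cup D)\sm\bfb)$ is independent, then $C=D$ by
Lemma~\ref{lem:unsplit}, as both lie in $F\cup\bfb$. So~\eqref{eq:system}
imposes no condition, and Lemma~\ref{lem:count} gives
\[
  \dim V=\#\CC_\D(A,\bfb)=\#\CC_{\lk_\D A}(\bfb).
\]

\smallskip
Now let $\D$ be a complex which is not a matroid. Since (C3) fails, there are
distinct $C,D\in\CC_\D$ and $v\in C\cap D$ with $(C\cup D)\sm\{v\}\in\D$. Take
$\bfa=0$ and $\bfb=\{v\}$, so that $\Nt_\bfb(\D)=\emptyset$, and put
$k=\#\CC_\D(\bfb)\geqslant2$. The system~\eqref{eq:system} contains the
nontrivial equation $\lambda_C=\lambda_D$, so
$\dim V_\D(\emptyset,\bfb)\leqslant k-1$. Proposition~\ref{prop:equations}
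gives $\dim T^1_{-e_v}(\D)\leqslant k-2$, whereas~\eqref{eq:main} would give
$k-1$.
\end{proof}

The last paragraph used only the degrees $-e_v$, so we have also proved the
following.

\begin{corollary}[{\cite[Corollary~4.8]{BC23}}]
A nonempty simplicial complex $\D$ on $[n]$ is a matroid if and only if
$\dim T^1_{-e_v}(\D)=\max\{\#\CC_\D(\{v\})-1,\,0\}$ for all $v\in[n]$.
\end{corollary}

\begin{remark}
For a matroid $\M$ and $A\in\M$, the condition $\Nt_\bfb\neq\emptyset$
in~\eqref{eq:main} may be tested either in $\M$ or in $\lk_\M A$. If
$F\in\Nt_\bfb(\lk_\M A)$, then $A\cup F\in\Nt_\bfb(\M)$. Conversely, if
$\Nt_\bfb(\M)\neq\emptyset$, then Lemma~\ref{lem:split} with $F=A$ gives a
circuit $D$ such that $D\sm(A\cup\bfb)\in\Nt_\bfb(\lk_\M A)$.
\end{remark}

\begin{example}
The ideal $(x_1x_2,\,x_1x_3,\,x_2x_3)$ belongs to a matroid. In degree $-e_1$
the unknowns $\lambda_{12}$ and $\lambda_{13}$ are unrelated, because $\{2,3\}$
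is not a face. So $\dim T^1_{-e_1}=1$. In degree $-e_1-e_2$ the circuit
$\{1,3\}$ splits $\bfb$ and forces $\lambda_{12}=0$. If we drop the generator
$x_2x_3$, then elimination fails at $1$. In degree $-e_1$ we now get the
equation $\lambda_{12}=\lambda_{13}$, and $T^1_{-e_1}=0$.
\end{example}

\section{Recovering a matroid from its first cotangent cohomology}
\label{sec:recover}

Finally, we read off the independent sets of a nondiscrete matroid from the
degrees in which $T^1$ is nonzero. The following lemma provides such a degree
for each basis.

\begin{lemma}\label{lem:basis}
Let $B$ be a basis of a matroid $\M$, let $v\in B$ be an element which is not a
coloop, and let $\bfa\in\N^n$ have support $A=B\sm\{v\}$. Then
$T^1_{\bfa-\bfb}(\M)\neq0$ for some $\bfb\subseteq[n]\sm A$ which contains $v$.
\end{lemma}

\begin{proof}
Put $P=\{w\in[n]\sm A : A\cup\{w\}\in\M\}$. This set contains $v$, and
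augmenting $A$ from a basis which avoids $v$ gives a second element. As all
bases have $\#A+1$ elements, the minimal nonfaces of $\lk_\M A$ are the
two-element subsets of $P$ and the singletons outside $A\cup P$.

If $\#P\geqslant3$, take $\bfb=\{v\}$. Then~\eqref{eq:main} gives the dimension
$\#P-2>0$.

If $\#P=2$, take $\bfb=P$. Assume that some circuit splits $P$. By
Lemma~\ref{lem:split} there is such a circuit $D$ with $A\cup(D\sm P)$
independent. The definition of $P$ forces $D\sm P\subseteq A$. So $D$ lies in
the independent set $A\cup\{w\}$ for one $w\in P$, which is impossible. Hence
no circuit splits $P$, and~\eqref{eq:main} gives the dimension $1$.
\end{proof}

The next theorem contains \cite[Theorem~5.5]{BC23}.

\begin{theorem}\label{thm:recover}
We have $T^1(\M)=0$ if and only if the matroid $\M$ is discrete. If $\M$ is not
discrete, then for every $F\subseteq[n]$
\[
  F\in\M\iff F\subseteq\supp\bfa\cup\{v\}\ \text{ for some $\bfa,\bfb$ with
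  $T^1_{\bfa-\bfb}(\M)\neq0$ and some $v\in\bfb$.}
\]
\end{theorem}

\begin{proof}
If $\M$ is discrete, then all circuits are singletons. So $\CC_\M(A,\bfb)$ has
at most one element, and it is empty unless $\#\bfb=1$.
Proposition~\ref{prop:equations} gives $T^1(\M)=0$.

Let $\M$ be nondiscrete. Every basis contains an element which is not a coloop:
a basis consisting of coloops would be the only basis, and all other elements
would be loops. So Lemma~\ref{lem:basis} applies to every basis. This proves
$T^1(\M)\neq0$ and the implication from left to right.

For the other implication, let $T^1_{\bfa-\bfb}(\M)\neq0$ and $v\in\bfb$.
By~\eqref{eq:main} the set $A$ is independent, and $\lk_\M A$ has a minimal
nonface containing $\bfb$. If $\bfb=\{v\}$, it has at least two. In either case
$\{v\}$ is a proper subset of a minimal nonface of the link. Therefore
$A\cup\{v\}$ is independent, and so are its subsets.
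\end{proof}

\end{document}
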